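\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\mS}{\mathbb S}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title{Bezout Inequality and Minkowski summands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Soprunov and Zvavitch proved that an $n$-dimensional convex body $D\subset\R^n$ which satisfies
$$V(K_1,\dots,K_r,D^{n-r})V_n(D)^{r-1}\leq \prod_{i=1}^r V(K_i,D^{n-1})$$
for some $2\leq r\leq n$ and all convex bodies $K_1,\dots,K_r$ is indecomposable. We give a half-page proof. If $D=A+B$, then $V_n(D)-V_n(B)$ telescopes into $n$ mixed volumes. These are dominated by a geometric progression, and summing it gives Minkowski's first inequality in reverse. We also shorten the proof of the stronger theorem of Langharst and Wang that $D$ is a simplex.
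\end{abstract}

\maketitle

\section{Introduction}

By Bezout's inequality, the degree of a proper intersection of hypersurfaces is at most the product of their degrees. For generic hypersurfaces with given Newton polytopes, the Bernstein--Kushnirenko--Khovanskii theorem turns all of these degrees into mixed volumes. This led Soprunov and Zvavitch \cite{SZ} to the {\it Bezout inequality for mixed volumes}
\begin{equation}\label{e:BE}
V(K_1,\dots,K_r,D^{n-r})V_n(D)^{r-1}\leq \prod_{i=1}^r V(K_i,D^{n-1}).
\end{equation}
Here $2\leq r\leq n$, and an exponent indicates how many times a body is repeated. They checked that \eqref{e:BE} holds for all convex bodies $K_1,\dots,K_r$ when $D$ is an $n$-simplex, and conjectured that no other $n$-dimensional body has this property. Their main theorem \cite[Theorem 3.3]{SZ} says that every body with this property is indecomposable. It settles the conjecture in the plane and for simple polytopes.

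Several proofs of this theorem are known. The original one starts from $D=A+B$ and expands four mixed volumes into binomial sums. Two lemmas on log-concave sequences then force equality in the Alexandrov--Fenchel inequalities for $V(A^{n-j},B^j)$, and the conclusion is drawn from the analysis of that equality case in Schneider's book. Saroglou, Soprunov, and Zvavitch recovered the theorem from a result on weakly decomposable bodies, obtained with Wulff shapes \cite[Proposition 5.4, Theorem 5.7]{SSZ}. Finally, Langharst and Wang \cite{LW} gave two proofs of the whole conjecture, each of which implies the theorem. The first integrates over the family $D\cap(D-tu)$ and ends with the Rogers--Shephard characterization of simplices by the covariogram \cite{RS}. The second integrates over inner parallel bodies, using Alexandrov's variational formula and the Alexandrov--Fenchel inequality.

In Section~\ref{S:summands} we prove the theorem of Soprunov and Zvavitch by summing a geometric progression. The hypothesis is used once, for the two summands themselves. There are no auxiliary bodies, derivatives, or integrals, and no characterization of simplices is involved. We use the Alexandrov--Fenchel inequality without its equality cases, and the classical first inequality of Minkowski with its equality case. The test pair $(A,B)$ is that of \cite{SZ}. The closest earlier argument is \cite[Section 4]{LW}, where the same two ingredients, \eqref{e:BE} and the Alexandrov--Fenchel inequality, bound the derivative of the volume of inner parallel bodies. Our sum can be seen as a finite substitute for the integral there.

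Section~\ref{S:chords} is a supplement and is not needed for this proof. There we replace the second half of the first proof in \cite{LW} by a short application of Carath\'eodory's theorem. This gives the whole conjecture without the Rogers--Shephard characterization.

\section{Bezout Inequality and Minkowski summands}\label{S:summands}

We first fix the terminology and list the facts we use, all of which are in \cite{Sch}. As in \cite{SZ}, a {\it convex body} is any non-empty compact convex set. We write $h_K$ for the support function of $K$, $V_n(K)$ for its volume, and $K|u^\perp$ for its orthogonal projection onto $u^\perp$. A {\it homothet} of $D$ is a set $\lambda D+x$ with $\lambda\geq0$ and $x\in\R^n$. The body $D$ is {\it indecomposable} if, whenever $D=A+B$ with convex bodies $A$ and $B$, both are homothets of $D$.

The mixed volume $V(K_1,\dots,K_n)$ is non-negative and symmetric. In each argument it is Minkowski linear, translation invariant, and monotone under inclusion, and $V(K^n)=V_n(K)$. For a unit vector $u$,
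\begin{equation}\label{e:proj}
nV([0,u],K_2,\dots,K_n)=V(K_2|u^\perp,\dots,K_n|u^\perp),
\end{equation}
where the mixed volume on the right is taken in $u^\perp$ \cite[Theorem 5.3.1]{Sch}. In particular, $V(K,D^{n-1})>0$ if $D$ is $n$-dimensional and $K$ is not a point.

The {\it Alexandrov--Fenchel inequality} \cite[Theorem 7.3.1]{Sch} states that, for all convex bodies,
\begin{equation}\label{e:AF}
V(K,K,K_3,\dots,K_n)V(L,L,K_3,\dots,K_n)\leq V(K,L,K_3,\dots,K_n)^2.
\end{equation}
{\it Minkowski's first inequality} \cite[Theorem 7.2.1]{Sch} states that
\begin{equation}\label{e:M}
V_n(K)V_n(D)^{n-1}\leq V(K,D^{n-1})^n,
\end{equation}
and that for $n$-dimensional $K$ and $D$ equality holds only if $K$ is a homothet of $D$.

\begin{Th}[Soprunov--Zvavitch]\label{T:main}
Fix $2\leq r\leq n$. If an $n$-dimensional convex body $D\subset\R^n$ satisfies \eqref{e:BE} for all convex bodies $K_1,\dots,K_r$, then $D$ is indecomposable.
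\end{Th}

\begin{proof}
Let $D=A+B$. We may assume that $B$ is not a point and, after scaling, that $V_n(D)=1$. Put
$$\alpha=V(A,D^{n-1}),\qquad \beta=V(B,D^{n-1}),\qquad c_k=V(A,B^k,D^{n-1-k})\quad (0\leq k\leq n-1).$$
Then $\alpha+\beta=1$, $\beta>0$, and $c_0=\alpha$. Since $D$ contains a translate of $B$, the sequence $c_k$ is non-increasing.

We claim that $c_k\leq\beta c_{k-1}$ for $1\leq k\leq n-1$. For $k=1$ this is \eqref{e:BE} with $K_1=A$, $K_2=B$, and all other $K_i$ equal to $D$. If the claim holds for some $k\leq n-2$, then \eqref{e:AF} with $K=B$ and $L=D$ gives
$$c_{k-1}c_{k+1}\leq c_k^2\leq \beta c_{k-1}c_k.$$
Cancelling $c_{k-1}$, we get the claim for $k+1$. (If $c_{k-1}=0$, then $c_k=c_{k+1}=0$ and there is nothing to prove.) Hence $c_k\leq\alpha\beta^k$ for all $k$.

On the other hand, $c_k=V(B^k,D^{n-k})-V(B^{k+1},D^{n-k-1})$ because $D=A+B$. So the sum of the $c_k$ telescopes:
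$$1-V_n(B)=\sum_{k=0}^{n-1}c_k\leq(1-\beta)\sum_{k=0}^{n-1}\beta^k=1-\beta^n.$$
Thus $V_n(B)\geq V(B,D^{n-1})^n>0$. Therefore $B$ is $n$-dimensional and gives equality in \eqref{e:M}, so it is a homothet of $D$. As $V(B,D^{n-1})=\beta$, we have $B=\beta D+x$ for some $x\in\R^n$. Then $h_A=h_D-h_B$ shows that $A=\alpha D-x$.
\end{proof}

\begin{Rem}
For $r=n$ the Alexandrov--Fenchel inequality is not needed, since the bound $c_k\leq\alpha\beta^k$ is then itself an instance of \eqref{e:BE}.
\end{Rem}

\section{Connections to Chords}\label{S:chords}

In this section we show that $D$ is in fact a simplex, using no inequality between mixed volumes deeper than \eqref{e:M}, and not its equality case. The first step is the implication (iii)$\Rightarrow$(iv) of \cite[Theorem 1.1]{LW}. Both the statement and the argument belong to Langharst and Wang, and we include the argument for completeness.

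\begin{Lemma}[Langharst--Wang]\label{L:chord}
Let $D$ be as in Theorem~\ref{T:main}, and let $J$ be a longest chord of $D$ parallel to $u\in\mS^{n-1}$. Then $V(J,D^{n-1})=V_n(D)$.
\end{Lemma}

\begin{proof}
Assume $V_n(D)=1$. Let $\ell$ be the length of $J$, let $I=[0,u]$, and put $\lambda=V(I,D^{n-1})$, so that $V_{n-1}(D|u^\perp)=n\lambda$. For $0\leq t\leq\ell$ the body $D_t=D\cap(D-tu)$ satisfies $D_t+tI\subseteq D$. Hence $0\leq V(D_t,D^{n-1})\leq 1-t\lambda$. By \eqref{e:proj} and \eqref{e:BE},
$$V\big(D_t|u^\perp,(D|u^\perp)^{n-2}\big)=nV(I,D_t,D^{n-2})\leq n\lambda(1-t\lambda).$$
Now \eqref{e:M} in $u^\perp$ (an identity if $n=2$) gives $V_{n-1}(D_t|u^\perp)\leq n\lambda(1-t\lambda)^{n-1}$. The set $D_t|u^\perp$ consists of the points over which $D$ has a chord of length at least $t$. By Fubini's theorem,
$$1=\int_0^\ell V_{n-1}(D_t|u^\perp)\,dt\leq 1-(1-\ell\lambda)^n.$$
Since $1-\ell\lambda\geq0$, this forces $V(J,D^{n-1})=\ell\lambda=1$.
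\end{proof}

The second step is the implication (iv)$\Rightarrow$(i) of \cite[Theorem 1.1]{LW}, which is deduced there from \cite{RS}; for polytopes compare Martini \cite{M}. We prove it directly, with the surface area measure $S_D$. Recall from \cite[Section 5.1]{Sch} that
$$V(K,D^{n-1})=\frac1n\int_{\mS^{n-1}}h_K\,dS_D\qquad\text{and}\qquad\int_{\mS^{n-1}}v\,dS_D(v)=0.$$
The support of $S_D$ and Carath\'eodory's theorem are used in a similar spirit in \cite[Section 4]{LW}, for relative inradii in place of chords.

\begin{Prop}\label{P:simplex}
Suppose an $n$-dimensional convex body $D$ has, in every direction, a chord $J$ with $V(J,D^{n-1})=V_n(D)$. Then $D$ is a simplex.
\end{Prop}

\begin{proof}
Let $\Omega$ be the support of $S_D$, and let $J=[p-\ell u,p]$, $\ell\geq0$, be such a chord in the direction $u$. The function $h_D-h_J$ is continuous and non-negative, and its integral against $S_D$ is zero. So it vanishes on $\Omega$, and $p\cdot v=h_D(v)$ for all $v\in\Omega$ with $u\cdot v\geq0$. Any $n$ vectors lie in a half-space $\{v\ |\ u\cdot v\geq0\}$: take $u$ orthogonal to $n-1$ of them and choose its sign. Therefore any $n$ support hyperplanes of $D$ with outer normals in $\Omega$ have a common point in $D$.

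The centroid of $S_D$ is the origin, so $0\in\conv\Omega$. By Carath\'eodory's theorem, $\sum_{i=0}^n a_iv_i=0$ for some $v_i\in\Omega$ and $a_i\geq0$, not all zero. Consider the affine functions
$$f_i(x)=a_i\big(h_D(v_i)-x\cdot v_i\big),\qquad 0\leq i\leq n.$$
They are non-negative on $D$. Their sum is constant, and it is positive at an interior point of $D$, so we may scale the $a_i$ to make it equal to $1$. By the previous paragraph, for each $j$ there is $p_j\in D$ with $f_i(p_j)=0$ for all $i\neq j$, and hence $f_j(p_j)=1$. Thus $p_0,\dots,p_n$ are affinely independent and the $f_i$ are the corresponding barycentric coordinates. As $f_i\geq0$ on $D$, we obtain $D\subseteq\conv\{p_0,\dots,p_n\}\subseteq D$.
\end{proof}

Lemma~\ref{L:chord} and Proposition~\ref{P:simplex} together give the following.

\begin{Th}[Langharst--Wang]
Every body $D$ satisfying the hypothesis of Theorem~\ref{T:main} is an $n$-simplex.
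\end{Th}

\end{document}
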